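\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}
\newtheorem{notation}[prop]{Notation}
\newtheorem{construction}[prop]{Construction}

\newcommand{\e}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sone}{\mathbb{S}^1}
\newcommand{\n}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\El}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\muD}{\mu^{\rm Dir}}
\newcommand{\Wm}{W^{\rm mic}_{\lambda_0}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}

\title{The Ginzburg-Landau functional with a periodic pinning term: quantization and location of the vortices at all scales}
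\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study minimizers of the Ginzburg-Landau energy with coherence length $\e$, a measurable pinning term of small period $\delta$ and boundary data of degree $d>0$. With no relation between $\e$ and $\delta$, we prove that minimizers have exactly $d$ zeros and that these zeros asymptotically minimize the renormalized energy of a homogenized medium. For impurities of size $\lambda\delta$, the zeros are pinned as soon as $\lambda\delta/\e$ exceeds a constant, and pinning may fail when $\lambda\delta/\e$ is a small constant. When $\lambda\delta/\e\to\infty$ we locate the zeros inside the impurities, diluted or not, and we compute the energy up to $o(1)$. Earlier results required $|\ln(\lambda\delta)|^3\ll|\ln\e|$ and, for the location, $\lambda\to0$.
\end{abstract}

\tableofcontents

\section{Introduction}

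Throughout, $\Om\subset\R^2$ is a smooth, bounded and simply connected domain, $g\in C^\infty(\p\Om,\Sone)$ has degree $d\geq1$, and $b\in(0,1)$. Given a measurable pinning term $a:\Om\to[b,1]$, we minimize
\[
E_\e(u)=\frac12\int_\Om\Big\{|\n u|^2+\frac1{2\e^2}(a^2-|u|^2)^2\Big\}
\]
over $H^1_g=\{u\in H^1(\Om,\mathbb C):u=g\text{ on }\p\Om\}$. The function $a$ describes the impurities of a superconductor, and the zeros of a minimizer are its vortices. We want to count them and to locate them.

\begin{construction}[Periodic pinning terms]\label{C}
Let $Y=(-1/2,1/2)^2$ and $\delta\in(0,1)$. A \emph{cell} is a square $\delta(k+Y)$, $k\in\Z^2$. A \emph{profile} is a measurable $\Z^2$-periodic function $p:\R^2\to[b,1]$. We put $a(x)=p(x/\delta)$ in the cells contained in $\Om$, and $a=1$ in the rest of $\Om$.

The main example is the \emph{pinning term with inclusions}. Fix a smooth simply connected open set $\omega$ with $0\in\omega$ and $\overline\omega\subset Y$. For $\lambda\in(0,1]$, take $p=b$ in $\lambda\omega+\Z^2$ and $p=1$ elsewhere. We then write $\omega_\e=\{a=b\}$. The inclusions have size $\lambda\delta$, and they are called \emph{diluted} if $\lambda\to0$.
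\end{construction}

We first recall what is known. For $a\equiv1$, Bethuel, Brezis and H\'elein \cite{BBH} showed that there are $d$ vortices, which asymptotically minimize a renormalized energy $W_g$. A fixed inclusion was treated by Lassoued and Mironescu \cite{LM}, and finitely many shrinking inclusions by Dos Santos and Misiats \cite{DM}.

The closest work is that of Dos Santos \cite{DS}, on the pinning term with inclusions. Under the hypothesis
\begin{equation}\label{oldhyp}
|\ln(\lambda\delta)|^3/|\ln\e|\to0,
\end{equation}
he proved that there are exactly $d$ zeros, well separated and lying in $\omega_\e$. If moreover $\lambda\to0$, he showed that they tend to minimize $W_g$, and he found their position inside the inclusions. Hypothesis \eqref{oldhyp} excludes every power law $\lambda\delta=\e^s$, and $\lambda\delta\gg\e$ is suggested in \cite{DS} as a natural replacement. For $\lambda\equiv1$, both location problems are recorded as open in \cite{DS18}, where an answer to the microscopic one is conjectured. The magnetic analogue \cite{DS19} assumes $|\ln(\lambda\delta)|=O(\ln|\ln\e|)$ and strong dilution.

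Faster oscillations have been studied mainly at the leading order of the energy. Alicandro, Braides, Cicalese, De Luca and Piatnitski \cite{ABCDP} computed, for all $\delta(\e)\to0$, the $\Gamma$-limit at order $|\ln\e|$ of a functional with a periodic weight in the gradient term. They expect a homogenized renormalized energy at the next order. For $\delta\ll\e$, Dos Santos, Rodiac and Sandier \cite{DRS} showed that the pinning term may be replaced by its average, up to a relative error $o(1)$. The leading order determines neither the number of zeros nor their position.

We remove \eqref{oldhyp} and the dilution hypothesis. To state the result we use the decoupling of \cite{LM}. Let $U$ be the minimizer of $E_\e$ with boundary value $1$. Then $b\le U\le1$, and for $v\in H^1_g$
\[
E_\e(Uv)=E_\e(U)+F_\e(v),\qquad F_\e(v)=\frac12\int_\Om\Big\{U^2|\n v|^2+\frac{U^4}{2\e^2}(1-|v|^2)^2\Big\}.
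\]
So the minimizers of $E_\e$ are the maps $u_\e=Uv_\e$, where $v_\e$ minimizes $F_\e$. One has $|v_\e|\le1$, and $U,u_\e,v_\e\in W^{2,q}(\Om)$ for all $q<\infty$.

We also need the periodic analogue of $U$. Let $V:\R^2\to[b,1]$ be the positive minimizer of the energy per cell among $\delta\Z^2$-periodic functions, so that
\[
-\Delta V=\e^{-2}V\big(p(x/\delta)^2-V^2\big)\quad\text{in }\R^2 .
\]
Let $A_\e$ be the homogenized matrix of $V^2$:
\begin{equation}\label{defA}
A_\e\xi\cdot\xi=\min\Big\{\delta^{-2}\int_{\delta Y}V^2|\xi+\n\chi|^2\ :\ \chi\ \ \delta\Z^2\text{-periodic}\Big\}.
\end{equation}

\begin{thm}\label{T1}
Consider the pinning term with inclusions, where $\delta=\delta(\e)\to0$ and $\lambda=\lambda(\e)\in(0,1]$ are arbitrary. There are $\eta_0,\beta,c,C,\Lambda>0$ such that the following holds.

\smallskip\noindent{\rm Quantization.} For small $\e$:
\begin{enumerate}
\item $v_\e$ has exactly $d$ zeros $x^\e_1,\dots,x^\e_d$, all nondegenerate and of degree $1$;
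\item $|x_i^\e-x_j^\e|\ge\eta_0$ for $i\ne j$, and $\dist(x_i^\e,\p\Om)\ge\eta_0$;
\item $|v_\e|\ge1-C(\e/\rho)^\beta$ outside $\bigcup_iB(x_i^\e,\rho)$, for every $\rho>0$.
\end{enumerate}
{\rm Location.}
\begin{itemize}
\item If $(A,\mathbf z)$ is a limit point of $(A_\e,(x_1^\e,\dots,x_d^\e))$, then $\mathbf z$ minimizes the renormalized energy $W_A$ of \eqref{defWA}. If $\lambda\to0$, then $W_A=W_g$.
\item If $\e$ is small and $\lambda\delta\ge\Lambda\e$, then $B(x_i^\e,c\lambda\delta)\subset\omega_\e$. In contrast, for suitable $\omega$, no zero lies in $\omega_\e$ when $\lambda\to0$ and $\lambda\delta/\e$ tends to a small positive constant.
\item If $\lambda\delta/\e\to\infty$ and $\lambda\to\lambda_0\in[0,1]$, the rescaled position of each zero in its inclusion accumulates only at minimizers of the function $\Wm:\omega\to\R$ of \eqref{defWm}, which depends only on $\omega$, $b$ and $\lambda_0$.
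\end{itemize}
\end{thm}

\begin{remark}
\begin{enumerate}
\item Quantization and macroscopic location need no scale hypothesis, not even $\lambda\delta\gg\e$. Pinning needs one, and the order $\lambda\delta\asymp\e$ of the threshold is optimal.
\item Up to an additive constant, $\Wm$ is the microscopic renormalized energy of \cite{DS18} (Proposition \ref{Pincl}). The case $\lambda\equiv1$ therefore proves the conjecture made there.
\item We do not optimize $\beta$, and we do not determine the microscopic position when $\lambda\delta=O(\e)$. The non-periodic pinning terms of \cite{DS} are not considered.
\end{enumerate}
\end{remark}

\section{Main results}

Theorem \ref{T1} summarizes four statements. The first two hold for every profile, and the profile may depend on $\e$.

\begin{thm}\label{Tquant}
There are $\e_0,\delta_0,\eta_0,\beta,C>0$, depending only on $\Om$, $g$ and $b$, with the following property. For all $\e<\e_0$ and $\delta<\delta_0$ and for every profile, every minimizer $v_\e$ satisfies Assertions 1--3 of Theorem \ref{T1}, and $\int_\Om(1-|v_\e|^2)^2\le C\e^2$.
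\end{thm}

\begin{notation}
To a symmetric matrix $A$ with $b^2\le A\le1$ we associate
\[
\kappa=\sqrt{\det A},\quad T=\kappa^{1/2}A^{-1/2},\quad \theta_z(x)=\arg T(x-z),\quad \El(z,r)=\{x:|T(x-z)|<r\},
\]
and the elliptic rings $\El(z;r,R)=\El(z,R)\setminus\overline{\El(z,r)}$. Note that $\det T=1$ and $TAT=\kappa\,{\rm Id}$. For distinct points $\mathbf z=(z_1,\dots,z_d)$ of $\Om$ we let
\begin{equation}\label{defWA}
W_A(\mathbf z)=\kappa\,W_{g\circ T^{-1}}(Tz_1,\dots,Tz_d),
\end{equation}
where the renormalized energy on the right is that of \cite{BBH} in the domain $T\Om$.
\end{notation}

The change of variables $x\mapsto Tx$ turns the results of \cite[Chapter I]{BBH} into the following facts. The function $W_A$ attains its minimum. With $\Om_s=\Om\setminus\bigcup_i\overline{\El(z_i,s)}$,
\begin{equation}\label{BBHexp}
\min\frac12\int_{\Om_s}A\n w\cdot\n w=\pi d\kappa|\ln s|+W_A(\mathbf z)+o(1)\quad\text{as }s\to0 .
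\end{equation}
Here $w$ is $\Sone$-valued and equals $g$ on $\p\Om$. On the boundary of the $i$-th hole one may impose either the degree $1$, or the Dirichlet condition $w={\rm Cst}_i\,e^{i\theta_{z_i}}$. The minimizers for the degree condition converge, away from the $z_i$, to the \emph{canonical map} $w_{A,\mathbf z}$.

Finally, let $F^{\rm per}_\e$ be the functional $F_\e$ with $V$ in place of $U$. The energy of one vortex in the periodic medium is
\[
\M_\e(\rho)=\inf\big\{F_\e^{\rm per}(v;\El(z,\rho)):z\in\R^2,\ v=e^{i\theta_z}\text{ on }\p\El(z,\rho)\big\},
\]
where $\El$ and $\theta_z$ are associated to $A_\e$. It does not depend on $\Om$, $g$ or $d$. Along a sequence of parameters we write $v_n$, $x_i^n$, $A_n$, $\kappa_n$, $\El_n$, $\M_n$, and so on.

\begin{thm}\label{Tmacro}
Let $\e_n,\delta_n\to0$ and let $p_n$ be any profiles. Pass to a subsequence so that $A_n\to A$ and $x_i^n\to z_i$. Then $\mathbf z$ minimizes $W_A$, and $v_n\rightharpoonup w_{A,\mathbf z}$ in $H^1_{\rm loc}(\overline\Om\setminus\{z_1,\dots,z_d\})$. Whenever $\max(\e_n,\delta_n)\ll\rho_n\ll1$,
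\begin{gather}
F_{\e_n}(v_n)=d\,\M_n(\rho_n)+\pi d\kappa_n|\ln\rho_n|+\min W_A+o(1),\label{exp1}\\
F_{\e_n}(v_n;\El_n(x_i^n,\rho_n))=\M_n(\rho_n)+o(1)\quad\text{for each }i.\label{exp2}
\end{gather}
\end{thm}

\begin{remark}
Let $p$ be fixed. If $\delta\gg\e$, then $V(\delta\,\cdot)\to p$ in $L^2(Y)$, by comparison of $V$ with smooth approximations of $p$. So $A$ is the homogenized matrix of $p^2$. If $\delta\ll\e$, the oscillation of $V$ is $O(\delta^2/\e^2)$ because $|\Delta V|\le\e^{-2}$. So $A$ is scalar, and $\mathbf z$ minimizes $W_g$.
\end{remark}

We return to inclusions. For $\lambda_0\in(0,1]$, let $\sigma_{\lambda_0}$ equal $b^2$ in $\omega+\lambda_0^{-1}\Z^2$ and $1$ elsewhere, and let $A^{\lambda_0}$ be its homogenized matrix. Let $\sigma_0$ equal $b^2$ in $\omega$ and $1$ elsewhere, and let $A^0={\rm Id}$. With $\kappa$ and $\El$ associated to $A^{\lambda_0}$, we put, for $y\in\omega$,
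\begin{equation}\label{defWm}
\Wm(y)=\lim_{\substack{r\to0\\R\to\infty}}\Big\{\min_w\frac12\int_{\El(0,R)\setminus\overline{B(y,r)}}\sigma_{\lambda_0}|\n w|^2-\pi\kappa\ln R+\pi b^2\ln r\Big\},
\end{equation}
where $w$ is $\Sone$-valued and of degree $1$. The limit exists by Proposition \ref{Pincl}.

\begin{thm}\label{Tmicro}
Consider the pinning term with inclusions.
\begin{enumerate}
\item There are $c,\Lambda>0$, depending only on $\Om,g,b,\omega$, such that $B(x_i^\e,c\lambda\delta)\subset\omega_\e$ for all $i$ whenever $\e<\e_0$, $\delta<\delta_0$ and $\lambda\delta\ge\Lambda\e$.
\item Let $\delta_n\to0$, $\lambda_n\to\lambda_0\in[0,1]$ and $\lambda_n\delta_n/\e_n\to\infty$. Write $x_i^n=\delta_nk_i^n+\lambda_n\delta_ny_i^n$ with $k_i^n\in\Z^2$ and $y_i^n\in\omega$. Then $A_n\to A^{\lambda_0}$, every limit point of $(y_i^n)_n$ minimizes $\Wm$, and
\begin{align*}
F_{\e_n}(v_n)={}&\pi d\kappa_n|\ln(\lambda_n\delta_n)|+db^2\Big(\pi\ln\frac{b\lambda_n\delta_n}{\e_n}+\gamma\Big)\\
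&+\min W_{A^{\lambda_0}}+d\min\Wm+o(1),
\end{align*}
where $\gamma$ is the constant of \cite[Lemma IX.1]{BBH}.
\end{enumerate}
\end{thm}

\begin{thm}\label{Tfail}
Assume that the barycenter of $\omega$ is not in $\overline\omega$. There is $\ell_0>0$ such that, if $\delta_n\to0$, $\lambda_n\to0$ and $\lambda_n\delta_n/\e_n\to\ell\in(0,\ell_0)$, then for large $n$ no zero of $v_n$ lies in an inclusion.
\end{thm}

A C-shaped set $\omega$ is an example. Shrinking $\omega$ has the same effect as decreasing $\lambda$. Hence for every $\ell\in(0,\infty)$ there is a shape for which pinning fails with $\lambda\delta=\ell\e$.

\medskip
The proofs are organized as follows.
\begin{itemize}
\item Section \ref{S3} gathers estimates for $\Sone$-valued maps in rings. They are proved in the appendices.
\item Section \ref{S4} deals with $F_\e$. In \cite{DS}, Hypothesis \eqref{oldhyp} serves to control the error made in replacing $v$ by $v/|v|$. We bound this error in terms of the potential energy alone. We then bound the potential energy by an induction on the coherence length, with the weight $U$ frozen. When $\lambda\delta\asymp\e$ the vortex profile is unknown, so the zeros are counted by a nodal argument inside a level curve of the stream function.
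\end{itemize}

\section{Weighted Dirichlet functionals in rings}\label{S3}

Let $\sigma:\R^2\to[b^2,1]$ be measurable. For an $\Sone$-valued map $w$ we put $J(w;D)=\frac12\int_D\sigma|\n w|^2$. The \emph{current} $j=w\times\n w$ is curl free, and $|j|=|\n w|$.

For an annular domain $D$, let $\mu(D)$ be the minimum of $J(\cdot\,;D)$ over maps of degree $1$. Dividing the current by $k$ shows that a map of degree $k$ has energy at least $k^2\mu(D)$. For $D=\El(z;r,R)$, let $\muD(D)$ be the minimum over maps equal to a constant multiple of $e^{i\theta_z}$ on each boundary component. When a ring is cut into concentric rings, $\mu$ is superadditive and $\muD$ is subadditive. For circular rings ($T={\rm Id}$) we write $\mu(z;r,R)$ and $\muD(z;r,R)$.

In this section, constants depend only on $b$ unless otherwise indicated.

\subsection{Arbitrary weights}

\begin{prop}\label{Pring}
Let $0<r<s<R$ and $D=B(z,R)\setminus\overline{B(z,r)}$.
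\begin{enumerate}
\item $\pi b^2\ln\frac Rr\le\mu(D)\le\muD(D)\le\frac12\int_D\sigma|x-z|^{-2}\le\pi\ln\frac Rr$. For every $m>0$,
\[
\mu(D)\ge\pi m\ln\frac Rr+\frac m2\int_D\Big(1-\frac m\sigma\Big)\frac{dx}{|x-z|^2}.
\]
\item $\muD(D)\le\mu(D)+C$, and $0\le\mu(D)-\mu(z;r,s)-\mu(z;s,R)\le C$.
\item $|\mu(D)-\mu(z';r,R)|\le C$ if $|z-z'|\le r$.
\item Let $R\le1$. Suppose that $w$ has degree $k\geq1$ and that $|\n w|\le M$ in an angular sector of $D$ of aperture $\pi/2$. Then $J(w;D)\ge k^2\mu(D)+c\ln\frac Rr-CM$.
\end{enumerate}
\end{prop}

Assertion 2 is a result of Sauvageot, in the form given in \cite[Appendix C]{DS}. The idea of Assertion 4 comes from \cite[Appendix D]{DS}. Short proofs are given in Appendix \ref{AB}.

\subsection{Periodic weights}

Now let $\sigma$ be $\delta\Z^2$-periodic, with homogenized matrix $A$. The ellipses are those of $A$.

\begin{prop}\label{Phom}
\begin{enumerate}
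\item For $\delta\le r<R$ and $D=\El(z;r,R)$,
\begin{equation}\label{ringhom}
\pi\kappa\ln\frac Rr-C\frac\delta r\le\mu(D)\le\muD(D)\le\pi\kappa\ln\frac Rr+C\frac\delta r .
\end{equation}
\item Let $D$ be a smooth bounded domain, $X\in C^1(\overline D,\R^2)$ and $\delta\le1$. There is $\psi\in H^1_0(D)$ such that
\begin{equation}\label{homup}
\int_D\sigma|X+\n\psi|^2\le\int_DAX\cdot X+C'\delta,
\end{equation}
and each cell contributes at most $C'\delta^2$ to the left-hand side. For every curl-free $j\in L^2(D,\R^2)$,
\begin{equation}\label{homlow}
\int_D\sigma|j|^2\ge2\int_DAX\cdot j-\int_DAX\cdot X-C'\delta .
\end{equation}
The constant $C'$ depends on $b$, $\|X\|_{C^1}$ and $D$. It is uniform under small $C^1$ deformations of $D$.
\end{enumerate}
\end{prop}

The next lemma changes the boundary values of an almost minimal map at small cost.

\begin{lem}\label{Lglue}
In each of the two cases below, let $w$ have degree $1$ in $D$, let $\tau\le1$, and choose a component of $\p D$. There is an $\Sone$-valued map $\tilde w$, equal to $w$ on this component and to ${\rm Cst}\,e^{i\theta_z}$ on the other one, such that $J(\tilde w;D)\le J(w;D)+C\sqrt\tau$.
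\begin{enumerate}
\item $D$ is $\El(z;r,2r)$ or a circular ring of ratio $2$, and both $J(w;D)$ and $\muD(D)$ are at most $\mu(D)+\tau$. Here $\sigma$ need not be periodic.
\item $D=\El(z;r,2^Nr)$, $J(w;D)\le N(\pi\kappa\ln2+\tau)$ and $\delta/r\le\tau$.
\end{enumerate}
\end{lem}

Both results are proved in Appendix \ref{AC}.

\subsection{The weights given by the special solutions}

From now on $\alpha=U^2$ and, unless otherwise stated, $\sigma=V^2$. For inclusions we write $L=\lambda\delta$.

\begin{lem}\label{Lspecial}
\begin{enumerate}
\item $\sigma\le\alpha$ in $\Om$. If $\dist(x,\p\Om)\ge4\delta$, then $\alpha(x)-\sigma(x)\le C\e/\dist(x,\p\Om)$.
\item For inclusions, $|V(x)-p(x/\delta)|\le C\e/\dist(x,L\p\omega+\delta\Z^2)$, and
\begin{equation}\label{cell}
\int_{\delta Y}\big\{(1-\sigma)+\e^2|\n V|^2\big\}\le CL^2,\qquad|A_\e-{\rm Id}|\le C\lambda^2 .
\end{equation}
\end{enumerate}
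\end{lem}

\begin{prop}\label{Pincl}
Consider the pinning term with inclusions.
\begin{enumerate}
\item For $L\le r<R$, \eqref{ringhom} holds with $(L/r)^{1/2}$ in place of $\delta/r$.
\item The limit \eqref{defWm} exists and is finite. It is unchanged if we require $w={\rm Cst}\,e^{i\theta_0}$ on $\p\El(0,R)$ and $w={\rm Cst}'(x-y)/|x-y|$ on $\p B(y,r)$.
\item For the weight $\sigma_{\lambda_0}$ and $y,y'\in\omega$, as $r\to0$ and $R\to\infty$,
\[
\mu\big(B(0,R)\setminus\overline{B(y,r)}\big)-\mu\big(B(0,R)\setminus\overline{B(y',r)}\big)\to\Wm(y)-\Wm(y').
\]
\end{enumerate}
\end{prop}

Assertion 3 only serves to identify $\Wm$, up to a constant, with the function of \cite[Theorem 1]{DS18}, which is defined with discs. The proofs are in Appendices \ref{AA} and \ref{AD}.

\section{Minimizers of the pinned functional}\label{S4}

Constants may now depend on $\Om$, $g$ and $b$, and also on $\omega$ in the case of inclusions. We use three classical results.

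\smallskip\noindent{\bf (M)} (Meyers \cite{Me}.) There is $q\in(2,4]$ such that the following holds for every measurable coefficient $\mathsf a$ with $b^2/8\le\mathsf a\le1$. If $\psi\in H^1_0(\Om)$ and $\Div(\mathsf a\n\psi)=\Div Z$, then $\|\n\psi\|_{L^q}\le C\|Z\|_{L^q}$. Locally, if $-\Div(\mathsf a\n\psi)=f$ in $\Om\cap B_{2r}$ and $r$ is small, then
\[
r^{1-2/q}\|\n\psi\|_{L^q(\Om\cap B_r)}\le C\big(\|\n\psi\|_{L^2(\Om\cap B_{2r})}+r^2\|f\|_{L^\infty}+r\|\p_\tau\psi\|_{L^\infty(\p\Om\cap B_{2r})}\big).
\]

\noindent{\bf (HW)} (Hartman and Wintner \cite{HW}; see \cite[Chapter 7]{Sch}.) Let $\psi\not\equiv0$ be a real $W^{2,q}_{\rm loc}$ function on a connected planar open set, with $|\Delta\psi|\le M(|\psi|+|\n\psi|)$. Near a zero $x_0$, there is a nonzero homogeneous harmonic polynomial $H$ of degree $k\ge1$ such that $\psi=H(x-x_0)+o(|x-x_0|^k)$ and $\n\psi=\n H(x-x_0)+o(|x-x_0|^{k-1})$.

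\smallskip\noindent{\bf (R)} (Mironescu \cite{Mi}.) Let $u$ solve $-\Delta u=u(1-|u|^2)$ in $\R^2$, with $\int(1-|u|^2)^2<\infty$, degree $1$ at infinity and $u(0)=0$. Then $u={\rm Cst}\,f(|x|)x/|x|$, where $f$ is the radial profile, and $f'(0)>0$. The energy of $u$ in $B(0,R)$ is $\pi\ln R+\gamma+o(1)$ as $R\to\infty$ \cite[Proposition 3.11]{SS}. So is the minimal energy in $B(0,R)$ with boundary value $x/|x|$ \cite[Lemma IX.1]{BBH}.

\subsection{Upper and lower bounds with a frozen weight}

Fix $\e$, $\delta$ and $p$, and hence $\alpha$ and $\sigma$. For $t\in[\e,1]$ let
\[
P_t(v)=\frac1{4t^2}\int_\Om\alpha^2(1-|v|^2)^2,\qquad G_t(v)=\frac12\int_\Om\alpha|\n v|^2+P_t(v),\qquad m(t)=\min_{H^1_g}G_t .
\]
Thus $G_\e=F_\e$. Put $\Phi(t)=\inf_{z\in\R^2}\mu(z;t,1)$, with $\Phi(1)=0$. By Proposition \ref{Pring},
\begin{equation}\label{Phi}
\Phi(t')\le\Phi(t)+\pi\ln(t/t')+C\qquad\text{for }t'<t .
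\end{equation}

\begin{lem}\label{Lup}
If $\delta_0$ is small, then $m(t)\le d\,\Phi(t)+C$ for $\delta<\delta_0$ and $t\in[\e,1]$.
\end{lem}

\begin{proof}
Fix $d$ disjoint discs $B(z_i^0,4\eta)\subset\Om$ with $\eta<1$, and let $\delta_0\le\eta/2$. We may assume $t<\eta$. Any $z\in\R^2$ has translates $z_i\in(z+\delta\Z^2)\cap B(z_i^0,\eta)$. In the rings $t<|x-z_i|<\eta$ use minimizers for $\muD$, and extend them by ${\rm Cst}_i(x-z_i)/t$ in $B(z_i,t)$. Complete them, outside the discs $B(z_i,\eta)$, by an $\Sone$-valued map of bounded energy. In the rings $\alpha\le\sigma+C\e$, and $\e|\ln t|\le1$. Periodicity and Proposition \ref{Pring}.2 give $m(t)\le d\,\mu(z;t,1)+C$.
\end{proof}

The matching lower bound is conditional on a bound for the potential.

\begin{prop}\label{Plow}
Let $t\in[\e,1]$, and let $v$ minimize $G_t$ with $P_t(v)\le K$. There are points $y_1,\dots,y_d\in\Om$, possibly repeated, with the following properties. Put $r(x)=\min_i|x-y_i|$, and let $\varrho$ be the smallest of the numbers $1$, $|y_i-y_j|$ ($i\ne j$) and $\dist(y_i,\p\Om)$.
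\begin{enumerate}
\item $m(t)\ge d\,\Phi(t)+c\,|\ln\max(\varrho,t)|-C_K$.
\item $m(t)\ge d\,\Phi(t)+G_t\big(v;\Om\cap B(x,r(x)/2)\big)-C_K$ for all $x\in\Om$.
\item The degree of $v$ on $\p B(y_i,r)$ is defined and positive for all $r\in(t,\varrho)$ outside a set of $dr/r$-measure at most $C_K$.
\end{enumerate}
\end{prop}

\begin{proof}
In this proof $C$ may depend on $K$.

\smallskip\noindent{\bf Step 1.} Bad discs.

We have $|v|\le1$ and $-\Div(\alpha\n v)=t^{-2}\alpha^2v(1-|v|^2)$. Caccioppoli's inequality, (M) and Morrey's inequality give
\begin{equation}\label{holder}
\|\n v\|_{L^q(\Om\cap B(x,t))}\le Ct^{2/q-1},\qquad|v(x)-v(x')|\le C\big(|x-x'|/t\big)^{1-2/q}.
\end{equation}
So if $|v(x)|\le1/2$, the disc $B(x,t/2)$ contributes at least $c$ to $P_t(v)$. A maximal $t$-separated subset $\{\xi_1,\dots,\xi_N\}$ of $\{|v|\le1/2\}$ therefore has $1\le N\le C$, and the discs $B(\xi_k,t)$ cover $\{|v|\le1/2\}$.

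\smallskip\noindent{\bf Step 2.} Replacing $v$ by $w=v/|v|$ costs $O(1)$.

Fix a smooth $\vartheta:[0,1]\to[1/8,1]$ with $\vartheta(s)=s$ for $s\ge1/4$. Put $\tilde\jmath=(v\times\n v)/\vartheta(|v|^2)$. This is the current of $w$ where $|v|>1/2$, and
\[
\Div\big(\alpha\vartheta(|v|^2)\tilde\jmath\,\big)=0,\qquad|\curl\tilde\jmath\,|\le C|\n v|^2\,\mathbf 1_{\{|v|\le1/2\}} .
\]
Let $s=2q/(q+2)\in(1,2)$. Since $2s\le q$, \eqref{holder} gives $\|\curl\tilde\jmath\,\|_{L^s}\le Ct^{2/s-2}=Ct^{2/q-1}$.

Solve $\Delta h=\curl\tilde\jmath$ in $\Om$ with $\p_\nu h=g\times\p_\tau g$ on $\p\Om$. The data are compatible by Stokes' formula. Since $W^{2,s}\subset W^{1,q}$, we get $\|\n h\|_{L^q}\le Ct^{2/q-1}$. The field $\tilde\jmath-\n^\perp h$ is curl free and has zero tangential trace. It is thus $\n\psi$ for some $\psi\in H^1_0(\Om)$. Applying (M) with $\mathsf a=\alpha\vartheta(|v|^2)$ and $Z=-\mathsf a\n^\perp h$, we find $\|\tilde\jmath\,\|_{L^q}\le Ct^{2/q-1}$. As $q/(q-2)\ge2$, H\"older's inequality yields
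\begin{equation}\label{error}
\int_\Om(1-|v|^2)|\tilde\jmath\,|^2\le\Big(\int_\Om(1-|v|^2)^2\Big)^{1-2/q}\|\tilde\jmath\,\|_{L^q}^2\le Ct^{2-4/q}\,t^{4/q-2}=C .
\end{equation}

Fix a small $\rho_0=\rho_0(\Om)<1$. Extend $v$ to $\Om'=\{\dist(\cdot,\Om)<2\rho_0\}$ by a fixed smooth $\Sone$-valued extension of $g$. Since $\sigma\le\alpha$, \eqref{error} shows that, for every measurable $S\subset\Om'\setminus\bigcup_kB(\xi_k,t)$,
\begin{equation}\label{reduce}
m(t)\ge J(w;S)+G_t(v;\Om\setminus S)-C .
\end{equation}

\noindent{\bf Step 3.} Clusters and choice of the points.

Let $\Sigma$ consist of the numbers $t$, $|\xi_k-\xi_l|$ ($k\ne l$) and $\dist(\xi_k,\p\Om)$. Remove from $(t,\rho_0)$ all the intervals $[s/8,8s]$, $s\in\Sigma$. What remains is a union of intervals $(r_h,R_h)$, $1\le h\le H$, listed in increasing order. We have $H\le C$, $r_1\ge8t$ and $r_{h+1}\ge64R_h$. The removed set has $dr/r$-measure at most $C$. If $H=0$, then $t\ge1/C$ and the proposition is trivial.

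For a given $h$, each $s\in\Sigma$ satisfies $s\le r_h/8$ or $s\ge8R_h$. Hence $|\xi_k-\xi_l|\le r_h/8$ is an equivalence relation. We call its classes $h$-clusters. To an $h$-cluster $Q$ we attach the ring $D_Q$ of radii $r_h$ and $R_h$, centered at a point of $Q$. Whatever the centers, these rings are pairwise disjoint, lie in $\Om'$ and avoid the discs $B(\xi_k,t)$. The degree $d_Q$ of $w$ in $D_Q$ does not depend on the center. For $h\ge2$, each $h$-cluster is a union of $(h-1)$-clusters, and its degree is the sum of theirs. The degrees of the $H$-clusters add up to $d$.

We distribute $d$ tokens among the $H$-clusters, giving $n_Q\le\max(d_Q,0)$ tokens to $Q$. The positive part is subadditive, so the tokens of each cluster can be distributed among its subclusters under the same constraint. We continue down to $h=1$, and place each token at a point of its $1$-cluster. This gives $y_1,\dots,y_d$ such that every cluster $Q$ contains $n_Q\le\max(d_Q,0)$ of them. If $n_Q\ge1$, we center $D_Q$ at one of the $y_i$.

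\smallskip\noindent{\bf Step 4.} Conclusion.

Let $S$ be the union of the rings with $n_Q\ge1$. For each of them $J(w;D_Q)\ge n_Q^2\mu(D_Q)$. By Assertions 1--3 of Proposition \ref{Pring},
\begin{equation}\label{paths}
\sum_Qn_Q\,\mu(D_Q)\ge\sum_{i=1}^d\sum_{h=1}^H\mu(y_i;r_h,R_h)-C\ge\sum_{i=1}^d\mu(y_i;t,1)-C\ge d\,\Phi(t)-C .
\end{equation}

For Assertion 1, we claim that for each $h$ with $R_h>\varrho$ there is an $h$-cluster $Q$ with $n_Q\ge1$ and
\[
J(w;D_Q)\ge n_Q\,\mu(D_Q)+c\ln(R_h/r_h)-C .
\]
If $\varrho=|y_i-y_j|$, then $y_i$ and $y_j$ lie in the same $h$-cluster $Q$. Hence $n_Q^2\ge n_Q+2$, which proves the claim. If $\varrho=\dist(y_i,\p\Om)$, let $Q$ be the cluster of $y_i$. The center of $D_Q$ is within $r_h/4$ of $\p\Om$. As $\rho_0$ is small, the sector of $D_Q$ of aperture $\pi/2$ around the outer normal lies outside $\Om$. There $|\n w|\le C$, and Proposition \ref{Pring}.4 proves the claim. Summing over $h$ and using \eqref{reduce} and \eqref{paths}, we obtain Assertion 1.

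For Assertion 2, note that for every $i$ the disc $B(x,r(x)/2)$ lies in the ring of center $y_i$ and radii $\frac12|x-y_i|$ and $\frac32|x-y_i|$. Delete this ring from each $D_Q$ centered at $y_i$. By Proposition \ref{Pring}, the lower bound \eqref{paths} decreases by at most $C$. Now apply \eqref{reduce} to what is left of $S$.

Finally, if $r\in(r_h,R_h)$ and $r<\varrho$, the $h$-cluster $Q$ of $y_i$ contains no other $y_j$. So $D_Q$ is centered at $y_i$, and $d_Q\ge1$. This is Assertion 3.
\end{proof}

\subsection{The potential energy is bounded}

Comparing minimal energies for different coherence lengths is an idea of Struwe \cite{St} and of del Pino and Felmer \cite{dPF}. Our lower bound presupposes a bound on the potential, so we use the comparison inductively.

\begin{prop}\label{Ppot}
If $\e\le1$ and $\delta<\delta_0$, every minimizer $v$ of $F_\e$ satisfies $P_\e(v)\le C$.
\end{prop}

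\begin{proof}
Let $t_k=2^k\e$ for $0\le k\le k_0$, where $t_{k_0}\in(1/2,1]$. Let $v^k$ minimize $G_{t_k}$, with $v^0=v$, and put $P^k=P_{t_k}(v^k)$. Testing $G_{t_{k+1}}$ with $v^k$ gives $\frac34P^k\le m(t_k)-m(t_{k+1})$.

Fix $K=\max(|\Om|,2\pi d)$, and call $k$ \emph{good} if $P^k\le K$. The index $k_0$ is good. If $k$ is good and $l<k$, then Lemma \ref{Lup}, Proposition \ref{Plow}.1 and \eqref{Phi} give
\begin{equation}\label{induct}
\frac34\sum_{i=l}^{k-1}P^i\le m(t_l)-m(t_k)\le(k-l)\,\pi d\ln2+C_K .
\end{equation}
The coefficient of $k-l$ does not depend on $K$, and $\frac34K>\pi d\ln2$. So there is $N_0=N_0(K)$ such that, for every good $k\ge N_0$, one of $k-N_0,\dots,k-1$ is good. The smallest good index $k$ is therefore less than $N_0$. Either $k=0$, or \eqref{induct} with $l=0$ bounds $P^0$.
\end{proof}

We may now apply Proposition \ref{Plow} with $t=\e$ to $v=v_\e$. Comparing with Lemma \ref{Lup}, we find a constant $\eta>0$ such that, for small $\e$,
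\begin{equation}\label{dyadic}
\varrho\ge4\eta,\qquad F_\e\big(v;\Om\cap B(x,r(x)/2)\big)\le C\quad\text{for all }x\in\Om .
\end{equation}
In particular, the energy in $\{s<r(x)<2s\}$ is bounded uniformly in $s$.

\subsection{The modulus outside the bad discs}

\begin{prop}\label{Pmod}
There are constants $R_0,\beta>0$ such that, for small $\e$, we have $|v|\ge3/4$ where $r(x)\ge R_0\e$, and $v$ has degree $1$ on each circle $\p B(y_i,R_0\e)$. Moreover $1-|v(x)|\le C(\e/r(x))^\beta$ in $\Om$, and for $s\ge2R_0\e$
\begin{equation}\label{decay}
\int_{\{r(x)>s\}}\Big\{\big|\n|v|\big|^2+\frac{(1-|v|^2)^2}{\e^2}+(1-|v|^2)|\n w|^2\Big\}\le C\Big(\frac\e s\Big)^\beta .
\end{equation}
\end{prop}

\begin{proof}
Let $r(x)\ge R_0\e$. By \eqref{dyadic} and Fubini's theorem, there is $s\in(\e,R_0\e/2)$ such that the extended map $v$ satisfies
\[
s\int_{\p B(x,s)}\big\{|\n v|^2+\e^{-2}(1-|v|^2)^2\big\}\le C/\ln R_0 .
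\]
On this circle, $v$ stays within $C(\ln R_0)^{-1/2}$ of a point of $\Sone$, which we may take to be $1$. On $\overline{B(x,s)}\setminus\Om$ the oscillation of $v$ is at most $Cs$. Take $R_0$ large and then $\e$ small. Then ${\rm Re}\,v\ge3/4$ on the boundary of $D=\Om\cap B(x,s)$.

In $D$, replace $v$ by the projection $\tilde v$ of $\max(|{\rm Re}\,v|,3/4)+i\,{\rm Im}\,v$ onto the closed unit disc. We have $\tilde v=v$ on $\p D$, $|\n\tilde v|\le|\n v|$ and $|v|\le|\tilde v|\le1$. Minimality forces $|v|=|\tilde v|\ge3/4$ in $D$.

The degrees around the $y_i$ are positive by Proposition \ref{Plow}.3, and their sum is $d$. So they all equal $1$.

Now let $r=r(x)\ge2R_0\e$ and $B=B(x,c_0r)$, with $c_0$ a small constant. In $\Om\cap2B$ write $v=fe^{i\phi}$ with $f=|v|$. Then
\[
\Div(\alpha f^2\n\phi)=0,\qquad-\Div(\alpha\n f)+\alpha f|\n\phi|^2=\e^{-2}\alpha^2f(1-f^2).
\]
By (M) and \eqref{dyadic}, $\|\n\phi\|_{L^q(\Om\cap B)}\le Cr^{2/q-1}$. As in \eqref{error}, $\int_{\Om\cap B}(1-f^2)|\n\phi|^2\le C(\e/r)^{2-4/q}$. Test the second equation with $\zeta^2(1-f)$, where $\zeta$ is a cut-off function for $B$; note that $1-f$ vanishes on $\p\Om$. With Proposition \ref{Ppot} we get
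\[
\int\zeta^2\Big\{|\n f|^2+\frac{(1-f)^2}{\e^2}\Big\}\le C\int\zeta^2(1-f)|\n\phi|^2+\frac C{r^2}\int_\Om(1-f)^2\le C\Big(\frac\e r\Big)^{2-4/q}.
\]
Each set $\{s<r(x)\le2s\}$ is covered by a bounded number of discs $\frac12B$. Summing over dyadic $s$ gives \eqref{decay}.

Finally, let $h=1-f(x)$. By \eqref{holder}, $1-f\ge h/2$ within distance $c\e h^{q/(q-2)}$ of $x$. Hence $h^{2+2q/(q-2)}\le C(\e/r)^{2-4/q}$. This is the pointwise bound, which is trivial for $r<2R_0\e$.
\end{proof}

\subsection{One zero in each bad disc: proof of Theorem \ref{Tquant}}

We work with $u=Uv$, which solves $\Delta u=\e^{-2}(|u|^2-a^2)u$. The field $Z=u\times\n u$ is divergence free, so $Z=\n^\perp h$ with $h\in C^1(\overline\Om)$. Where $u\ne0$ we have $Z=|u|^2j$, with $j$ the current of $w$. Fix $i$.

\smallskip\noindent{\bf Step 1.} There is a $C^1$ Jordan curve $\Gamma\subset B(y_i,\eta)$ surrounding $B(y_i,R_0\e)$ along which $Z\cdot\tau>0$.

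By \eqref{dyadic}, we can choose $s_1\in(2R_0\e,4R_0\e)$ and $s_2\in(\eta/2,\eta)$ such that $\int|j|\le C$ on both circles $\p B(y_i,s_k)$. On these circles $h=h_k+O(1)$, for some constants $h_1$ and $h_2$. In the ring $D$ between them, Stokes' formula gives
\[
c\ln\frac{s_2}{s_1}\le\int_D|u|^2|j|^2=\int_D\curl(hj)=2\pi(h_2-h_1)+O(1).
\]
So, for small $\e$, the maximum of $h$ on the inner circle is less than its minimum on the outer one.

A local phase $\phi$ solves $\Delta\phi=-2\n\ln|u|\cdot\n\phi$. By (HW), its critical points are isolated, since the degree prevents $j$ from vanishing identically. Thus $h$ has finitely many critical points in $\overline D$. Choose a regular value of $h$ strictly between the above maximum and minimum. Its level set in $D$ is a finite union of $C^1$ Jordan curves, and it separates the two circles. One of these curves, $\Gamma$, surrounds the inner circle. Along $\Gamma$ we have $Z\cdot\tau=\pm|\n h|\ne0$. The sign is positive because the degree is $1$.

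\smallskip\noindent{\bf Step 2.} Let $G$ be the interior of $\Gamma$, let $\zeta\in\Sone$ and let $\psi={\rm Im}(\bar\zeta u)$. Then $\psi$ and $\n\psi$ have no common zero in $G$.

We adapt the nodal argument of Bauman, Carlson and Phillips \cite{BCP}. Suppose that a component $O$ of $\{\psi\ne0\}\cap\overline G$ does not meet $\Gamma$. Changing the sign of $\psi$ in $O$ produces another minimizer of $E_\e$, with the same modulus. So $\psi\mathbf 1_O$ solves the same linear equation as $\psi$. It vanishes in the open set $\Om\setminus\overline G$, and hence everywhere by (HW). This is absurd.

By Step 1, $u/|u|:\Gamma\to\Sone$ is a homeomorphism. So $\{\psi>0\}\cap\Gamma$ and $\{\psi<0\}\cap\Gamma$ are arcs. Therefore $\{\psi>0\}\cap\overline G$ and $\{\psi<0\}\cap\overline G$ are both path connected.

If $\psi$ and $\n\psi$ vanished at $x_0\in G$, (HW) would give four short segments issuing from $x_0$ on which the signs of $\psi$ alternate in cyclic order. Joining the two positive segments in $\{\psi>0\}$, we would get a Jordan curve through $x_0$ separating the two negative ones. This contradicts the connectedness of $\{\psi<0\}\cap\overline G$.

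\smallskip\noindent{\bf Step 3.} Counting the zeros.

Let $x_0\in G$. If $u(x_0)\ne0$, Step 2 with $\zeta=u(x_0)/|u(x_0)|$ shows that $Z(x_0)\ne0$. If $u(x_0)=0$, Step 2 with all $\zeta$ shows that $\n u(x_0)$ is invertible. In this case
\[
Z(x)=\det\n u(x_0)\,(x-x_0)^\perp+o(|x-x_0|),
\]
so $Z$ has index $+1$ at $x_0$, whatever the sign of the determinant. The number of zeros of $u$ in $G$ is thus the winding number of $Z$ along $\Gamma$. This number is $1$, since $Z\cdot\tau>0$.

Hence $v$ has exactly one zero $x_i$ in $B(y_i,R_0\e)$. It is nondegenerate and has degree $1$. Together with \eqref{dyadic} and Propositions \ref{Ppot} and \ref{Pmod}, this proves Theorem \ref{Tquant}.\qed

\medskip
We decrease $\delta_0$ so that $4\delta_0\le\eta$. At distances larger than $C\e$, the estimates above remain true with $x_i$ in place of $y_i$. We record two consequences. Let $J_i$ be the energy $J$ of $w$ in the ring $C\e<|x-x_i|<\eta$. Then $J_i\ge\mu(x_i;\e,1)-C\ge\Phi(\e)-C$. On the other hand $\sum_iJ_i\le d\,\Phi(\e)+C$, by \eqref{decay} and Lemma \ref{Lup}. Therefore
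\begin{equation}\label{bestpoint}
\mu(x_i;\e,1)\le\Phi(\e)+C
\end{equation}
and $J_i\le\mu(x_i;\e,1)+C$. By Proposition \ref{Pring}.2, $w$ is then minimal up to $C$ in every concentric subring. Circular and elliptic rings contain one another after their radii are changed by bounded factors. With \eqref{ringhom} we obtain
\begin{equation}\label{excess}
J(w;\El(x_i;r,s))\le\pi\kappa\ln(s/r)+C\qquad\text{for }C\max(\e,\delta)\le r<s\le c,
\end{equation}
where $\kappa$ and $\El$ are associated to $A_\e$.

\subsection{Macroscopic location: proof of Theorem \ref{Tmacro}}

Put $\Theta_n=F_{\e_n}(v_n)-d\,\M_n(\rho_n)-\pi d\kappa_n|\ln\rho_n|$.

\smallskip\noindent{\bf Step 1.} $\limsup\Theta_n\le\min W_A$.

Let $\mathbf z'$ minimize $W_A$, and fix a small $s>0$. Choose a center and a map which realize $\M_n(\rho_n)$ up to $o(1)$. Translate them by vectors of $\delta_n\Z^2$ to centers $z_i^n\to z_i'$. This defines a test map in $\El_n(z_i^n,\rho_n)$. In $\El_n(z_i^n;\rho_n,s)$ use a minimizer for $\muD$. By \eqref{ringhom}, the energy in $\El_n(z_i^n,s)$ is at most $\M_n(\rho_n)+\pi\kappa_n\ln(s/\rho_n)+o(1)$. Indeed, replacing $\sigma$ by $\alpha$ there costs $O(\e_n|\ln\e_n|)$, by Lemma \ref{Lspecial}.

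Let $w^s$ be the smooth minimizer of \eqref{BBHexp} for $\mathbf z'$, with Dirichlet conditions. Choose diffeomorphisms $\Psi_n\to{\rm Id}$ in $C^2$ which equal the identity near $\p\Om$ and $z_i'+T^{-1}T_n(x-z_i^n)$ near the $i$-th hole. Apply \eqref{homup} to the current of $w^s\circ\Psi_n$, and use the map $e^{i\psi}\,w^s\circ\Psi_n$ outside the holes. Here too, replacing $\sigma$ by $\alpha$ costs $o(1)$. Indeed, the strip of width $\max(\e_n,\delta_n)^{1/2}$ along $\p\Om$ carries energy $o(1)$, and $\alpha-\sigma\to0$ uniformly outside it.

After multiplication by constants, the pieces form a map in $H^1_g$. We obtain
\[
\limsup\Theta_n\le\frac12\int A\n w^s\cdot\n w^s-\pi d\kappa|\ln s| .
\]
Let $s\to0$ and use \eqref{BBHexp}.

\smallskip\noindent{\bf Step 2.} $\Delta_i^n:=F_{\e_n}(v_n;\El_n(x_i^n,\rho_n))-\M_n(\rho_n)\ge-o(1)$.

Choose $N_n\to\infty$ such that $r_n=2^{-N_n}\rho_n\gg\max(\e_n,\delta_n)$. Let $D_n=\El_n(x_i^n;r_n,\rho_n)$. By \eqref{excess}, Lemma \ref{Lglue}.2 applies to $w_n$ with $\tau\to0$. It gives $\tilde w_n$, equal to $w_n$ on the inner boundary and to ${\rm Cst}\,e^{i\theta_{x_i^n}}$ on the outer one, with $J(\tilde w_n;D_n)\le J(w_n;D_n)+o(1)$.

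Let $\zeta$ be a cut-off function equal to $1$ in $\El_n(x_i^n,r_n)$ and to $0$ outside $\El_n(x_i^n,2r_n)$. Consider the map equal to $v_n$ in $\El_n(x_i^n,r_n)$ and to $\big(1-\zeta(1-|v_n|)\big)\tilde w_n$ in $D_n$. Up to a constant factor, it is admissible for $\M_n(\rho_n)$. By \eqref{decay} and $\sigma\le\alpha$, its energy $F^{\rm per}_{\e_n}$ is at most $F_{\e_n}(v_n;\El_n(x_i^n,\rho_n))+o(1)$.

\smallskip\noindent{\bf Step 3.} Conclusion.

By \eqref{dyadic} and Proposition \ref{Pmod}, a subsequence of $v_n$ converges weakly in $H^1_{\rm loc}(\overline\Om\setminus\{z_1,\dots,z_d\})$ to an $\Sone$-valued map $v_*$. The currents of $w_n$ converge weakly in $L^2_{\rm loc}$ to the current of $v_*$. So $v_*$ has trace $g$ and degree $1$ around each $z_i$.

Apply \eqref{homlow} in $\Om_{s'}$, with $s'>s$. Let $n\to\infty$, then let $X$ tend to the current of $v_*$ in $L^2$, and then let $s'\downarrow s$. This gives
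\[
\liminf J\Big(w_n;\Om\setminus\bigcup_i\El_n(x_i^n,s)\Big)\ge\frac12\int_{\Om_s}A\n v_*\cdot\n v_* .
\]
Using \eqref{ringhom} in the rings $\El_n(x_i^n;\rho_n,s)$, together with \eqref{decay}, we get
\begin{equation}\label{macrolow}
\Theta_n\ge\sum_i\Delta_i^n+\frac12\int_{\Om_s}A\n v_*\cdot\n v_*-\pi d\kappa|\ln s|-o(1).
\end{equation}
Let $n\to\infty$ and then $s\to0$. By \eqref{BBHexp}, $\liminf(\Theta_n-\sum_i\Delta_i^n)\ge W_A(\mathbf z)$. With Steps 1 and 2, it follows that $W_A(\mathbf z)=\min W_A$, $\Theta_n\to\min W_A$ and $\Delta_i^n\to0$.

Moreover, \eqref{macrolow} shows that the energy of $v_*$ in $\Om_s$ exceeds the minimum \eqref{BBHexp} for the degree condition by $o(1)$ as $s\to0$. This problem is quadratic on an affine space of currents. So the $L^2(\Om_s)$ distance between the current of $v_*$ and the minimal current tends to $0$. Hence $v_*=w_{A,\mathbf z}$. The limits do not depend on the last extraction, and the theorem follows.\qed

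\subsection{Pinning and microscopic location: proof of Theorem \ref{Tmicro}}

\noindent{\bf Step 1.} Pinning.

Assume $\e<L$. By \eqref{bestpoint}, $\mu(x_i;\e,1)\le\mu(0;\e,1)+C$. We cut both rings at the radii $L$ and $\delta$, and use Proposition \ref{Pring}.
\begin{itemize}
\item By periodicity and Assertion 3, $|\mu(x_i;\delta,1)-\mu(0;\delta,1)|\le C$.
\item By Assertion 1 with $m=1$ and \eqref{cell},
\[
\mu(x_i;L,\delta)\ge\pi\ln\frac\delta L-\frac C{L^2}\int_{B(x_i,\delta)}(1-\sigma)\ge\mu(0;L,\delta)-C .
\]
\item Since $\sigma\le b^2+C\e/L$ in $B(0,cL)$, we have $\mu(0;\e,L)\le\pi b^2\ln(L/\e)+C$.
\end{itemize}
Thus $\mu(x_i;\e,L)\le\pi b^2\ln(L/\e)+C$. Assertion 1 with $m=b^2$ then gives
\begin{equation}\label{pinint}
\int_{\{\e<|x-x_i|<L\}}\frac{\sigma-b^2}{|x-x_i|^2}\,dx\le C .
\end{equation}

Let $z$ be a point nearest to $x_i$ in the complement of $L\omega+\delta\Z^2$, and let $s=|z-x_i|\ge0$. The set $\omega$ is smooth, and the inclusions are at mutual distance at least $c\delta$. So there are $c_1\in(0,1/2)$, depending only on $\omega$, and a unit vector $\nu$, such that $B(z+r\nu,r)$ meets no inclusion for $r\le c_1L$.

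Let $C\max(s,\e)\le r\le c_1L$. By Lemma \ref{Lspecial}.2, $\sigma\ge(1+b^2)/2$ in $B(z+r\nu,r/2)$. This disc lies in $\{r/4<|x-x_i|<2r\}$, and it contributes at least $c$ to \eqref{pinint}. Taking $r=8^{-k}c_1L$, $k=0,1,\dots$, we find $\max(s,\e)\ge cL$. If $L\ge\Lambda\e$ with $\Lambda$ large, then $s\ge cL$. The cell of $x_i$ is contained in $\Om$, so Assertion 1 of the theorem follows.

\smallskip
We turn to Assertion 2. By Lemma \ref{Lspecial}.2, $\sigma_n(L_n\,\cdot)\to\sigma_{\lambda_0}$ almost everywhere. If $\lambda_0=0$, then $A_n\to{\rm Id}$ by \eqref{cell}. If $\lambda_0>0$, then $A_n\to A^{\lambda_0}$, as one sees by inserting the limiting correctors in \eqref{defA} and in its dual \eqref{dualA}. Let $\kappa$, $T$ and $\El$ be associated to $A^{\lambda_0}$. Take $\rho_n=\delta_n^{1/2}$ and put
\[
\Xi_n=\M_n(\rho_n)-\pi\kappa_n\ln\frac{\rho_n}{L_n}-b^2\Big(\pi\ln\frac{bL_n}{\e_n}+\gamma\Big).
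\]

\noindent{\bf Step 2.} $\limsup\Xi_n\le\Wm(y)$ for every $y\in\omega$.

Fix $r$ small and $R$ large. Let $w$ minimize the problem in \eqref{defWm} with the boundary conditions of Proposition \ref{Pincl}.2. Let $\Psi_n\to{\rm Id}$ in $C^1_{\rm loc}$ be diffeomorphisms equal to the identity near $\overline\omega$ and to $T^{-1}T_n$ near $\p\El(0,R)$. We build a competitor for $\M_n(\rho_n)$, with center $0$, from three pieces.
\begin{itemize}
\item In $\El_n(0,RL_n)\setminus B(L_ny,rL_n)$ we use $w\circ\Psi_n(\cdot/L_n)$. By dominated convergence, its energy tends to that of $w$.
\item In $\El_n(0;RL_n,\rho_n)$ we use a minimizer for $\muD$. By Proposition \ref{Pincl}.1, its energy is at most $\pi\kappa_n\ln(\rho_n/(RL_n))+CR^{-1/2}$.
\item In $B(L_ny,rL_n)$ we use the minimizer for the constant weight $b^2$. There $\sigma_n=b^2+O(\e_n/L_n)$, so by (R) the energy is $b^2(\pi\ln(brL_n/\e_n)+\gamma)+o(1)$.
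\end{itemize}
Add these energies, let $n\to\infty$, and then let $r\to0$ and $R\to\infty$.

\smallskip\noindent{\bf Step 3.} If $y_i^n\to y_*$ along a subsequence, then $\liminf\Xi_n\ge\Wm(y_*)$ along it.

By Step 1, $y_*\in\omega$. By \eqref{exp2}, it suffices to bound from below the energy of $v_n$ in $\El_n(x_i^n,\rho_n)$. Fix $M$ and $R$ large and $r$ small.

The maps $b^{-1}u_n(x_i^n+\e_n\cdot/b)$ solve $-\Delta u=u(1-|u|^2)$ in discs which exhaust the plane. By elliptic estimates and Theorem \ref{Tquant}, they converge up to a subsequence to a solution as in (R). Since $U\to b$ uniformly on $B(x_i^n,M\e_n)$, the energy of $v_n$ in this disc is at least $b^2(\pi\ln(bM)+\gamma)-o_M(1)-o_n(1)$.

Outside this disc we replace $F_{\e_n}(v_n)$ by $J(w_n)$. By \eqref{decay}, we lose at most $CM^{-\beta}$. Three regions remain.
\begin{itemize}
\item The ring $M\e_n<|x-x_i^n|<rL_n$ contributes at least $\pi b^2\ln(rL_n/(M\e_n))$.
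\item The ring $\El_n(x_i^n;RL_n,\rho_n)$ contributes at least $\pi\kappa_n\ln(\rho_n/(RL_n))-CR^{-1/2}$.
\item After rescaling, the region between them eventually contains each compact subset of $\El(0,R-C)\setminus\overline{B(y_*,r)}$. By weak lower semicontinuity, its contribution is asymptotically at least the minimum in \eqref{defWm} for $(y_*,r,R-C)$.
\end{itemize}
Add these bounds, let $n\to\infty$, and then let $M,R\to\infty$ and $r\to0$.

\smallskip
Steps 2 and 3 show that $y_*$ minimizes $\Wm$ and that $\Xi_n\to\min\Wm$. The expansion of the energy follows from \eqref{exp1}.\qed

\subsection{Small inclusions: proof of Theorem \ref{Tfail}}

Let $\ell\in(0,1]$. Suppose that, along a sequence as in the statement, some zero lies in an inclusion $\delta_nk_n+L_n\omega$. Note that $\delta_n/\e_n\to\infty$. Up to a subsequence, $u_n(\delta_nk_n+\e_n\cdot)$ converges in $C^1_{\rm loc}$ to a solution $u=u^\ell$ of
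\begin{equation}\label{entire}
-\Delta u-u(1-|u|^2)=-(1-b^2)\mathbf 1_{\ell\omega}\,u\quad\text{in }\R^2,
\end{equation}
with $|u|\le1$ and $u(\ell y_\ell)=0$ for some $y_\ell\in\overline\omega$.

By Lemma \ref{Lspecial}.1, the rescaled functions $U$ and $V$ have the same limit. So Theorem \ref{Tquant}, \eqref{dyadic} and \eqref{cell} give the following bounds, uniformly in $\ell$. We have $\int(1-|u|^2)^2\le C$. Outside $B(0,C)$ we have $|u|\ge b/2$, and the degree is $1$. The density $e(u)=\frac12|\n u|^2+\frac14(1-|u|^2)^2$ has integral at most $C$ on each ring $R<|x|<2R$ with $R$ large.

Multiply \eqref{entire} by $\zeta\,\p_ku$, where $\zeta$ is a cut-off function between $B(0,R)$ and $B(0,2R)$. The left-hand side gives
\[
\int\Big\{\sum_l\p_lu\cdot\p_ku\;\p_l\zeta-e(u)\,\p_k\zeta\Big\}=O(1/R).
\]
Letting $R\to\infty$, we obtain the balance of forces
\begin{equation}\label{force}
\int_{\ell\omega}u^\ell\cdot\p_ku^\ell=0,\qquad k=1,2 .
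\end{equation}

If the theorem were false, such solutions would exist for a sequence $\ell\to0$. A subsequence converges in $C^1_{\rm loc}$ to a solution $u^0$ as in (R), and $\n u^0(0)$ is $f'(0)$ times a rotation. Uniformly for $y\in\omega$, we then have $u^\ell(\ell y)=\ell\,\n u^0(0)(y-y_\ell)+o(\ell)$. Hence
\[
(u^\ell\cdot\p_ku^\ell)(\ell y)=\ell f'(0)^2(y-y_\ell)_k+o(\ell).
\]
By \eqref{force}, $y_\ell$ tends to the barycenter of $\omega$. This is impossible, since $y_\ell\in\overline\omega$.\qed

\subsection{Proof of Theorem \ref{T1}}

The quantization part is Theorem \ref{Tquant}. The macroscopic location is Theorem \ref{Tmacro}, and $A_\e\to{\rm Id}$ when $\lambda\to0$ by \eqref{cell}. The remaining statements are Theorems \ref{Tmicro} and \ref{Tfail}.\qed

\appendix

\section{Proof of Proposition \ref{Pring}}\label{AB}

Take $z=0$, and let $\theta$ be the polar angle. The currents of degree $1$ are the fields $j=\n\theta+\n\psi$ with $\psi\in H^1(D)$.

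\smallskip\noindent\emph{Assertion 1.} The upper bound is the energy of $e^{i\theta}$. For the lower bounds, integrate
\[
\frac\sigma2|j|^2\ge m\,j\cdot\n\theta-\frac{m^2}{2\sigma}|\n\theta|^2
\]
and use $\int_Dj\cdot\n\theta=2\pi\ln(R/r)$. The first inequality follows from the case $m=b^2$.

\smallskip\noindent\emph{Assertion 2.} We may assume $R>8r$. Let $j=\n\theta+\n\psi$ be minimal. Call $\rho\in(2r,R/2)$ good if $\int_{\p B(0,\rho)}\sigma|j|^2\le2\pi/\rho$. On the other circles, $\n\theta$ has no more energy than $j$. So we are done if almost no radius is good.

Otherwise, choose good radii $\rho_1\le\rho_2$ such that almost every good radius lies in $[\rho_1/2,2\rho_2]$. Keep $\psi$ for $\rho_1<|x|<\rho_2$. In the rings of radii $(\rho_1/2,\rho_1)$ and $(\rho_2,2\rho_2)$, interpolate linearly in $|x|$ between $\psi$ on the good circle and its mean there. This costs at most $C$. Extend by constants beyond these rings. We obtain $\muD\le\mu+C$. The second statement follows, since $\mu$ is superadditive and $\muD$ is subadditive.

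\smallskip\noindent\emph{Assertion 3.} We may assume $R>8r$. The ring of center $z'$ and radii $2r$ and $R/2$ lies in $D$ and surrounds its hole. Use Assertions 1 and 2, and then exchange $z$ and $z'$.

\smallskip\noindent\emph{Assertion 4.} Let $j$ be the current of $w$ divided by $k$, and let $I=J(w;D)/k^2$. Let $Z$ equal $4\n\theta$ in the sector and $0$ elsewhere. Then $Z$ is a current of degree $1$, its energy is at most $4\pi\ln(R/r)$, and $\int\sigma|j||Z|\le CM$. Test $\mu(D)$ with $(1-\tau)j+\tau Z$, where $\tau=b^2/8$. Since $I\ge\pi b^2\ln(R/r)$,
\[
\mu(D)\le(1-\tau)I+4\pi\tau^2\ln\frac Rr+CM\le I-\frac{\pi b^2\tau}2\ln\frac Rr+CM .
\]
Finally, $J(w;D)-k^2\mu(D)\ge I-\mu(D)$ because $I\ge\mu(D)$.\qed

\section{Proof of Proposition \ref{Phom} and Lemma \ref{Lglue}}\label{AC}

\subsection{Proof of Proposition \ref{Phom}}

We use correctors for \eqref{defA} and for the classical dual formula \cite[Chapter 1]{JKO}
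\begin{equation}\label{dualA}
A^{-1}\xi\cdot\xi=\min\Big\{\delta^{-2}\int_{\delta Y}\sigma^{-1}|\xi+\n^\perp\chi|^2\ :\ \chi\ \ \delta\Z^2\text{-periodic}\Big\}.
\end{equation}
Let $\chi=(\chi_1,\chi_2)$ be the mean-zero minimizers of \eqref{defA} for the two basis vectors. On each cell $Q$ we have $\int_Q(|\n\chi|^2+\delta^{-2}|\chi|^2)\le C\delta^2$. Given $D$ and $X$, put $\psi=\zeta\,X\cdot\chi\in H^1_0(D)$, where $\zeta=\min(1,\dist(\cdot,\p D)/\delta)$.

For a cell $Q$ meeting $D$, let $m_Q=\sup_{Q\cap D}(|X|+\delta|\n X|)$. Then $\int_{Q\cap D}|X+\n\psi|^2\le C\delta^2m_Q^2$. If $\dist(Q,\p D)<\delta$, let $m_Q'=m_Q$. Otherwise let $m_Q'=\delta\sup_Q|\n X|$. In the latter case, with $X_Q$ the value of $X$ at the center, $X+\n\psi$ differs from $X_Q+\n(X_Q\cdot\chi)$ by at most $C\delta m_Q'$ in $L^2(Q)$. Summing over the cells,
\[
\int_D\sigma|X+\n\psi|^2\le\int_DAX\cdot X+C\,{\rm Err},\qquad{\rm Err}=\delta^2\sum_Qm_Qm_Q' .
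\]
The same construction for \eqref{dualA} and the field $AX$ gives $\psi'\in H^1_0(D)$ such that $Z=AX+\n^\perp\psi'$ satisfies $\int_D\sigma^{-1}|Z|^2\le\int_DAX\cdot X+C\,{\rm Err}$. If $j$ is curl free, then $\int_Dj\cdot\n^\perp\psi'=0$. Integrating $\sigma|j|^2\ge2j\cdot Z-\sigma^{-1}|Z|^2$, we get
\[
\int_D\sigma|j|^2\ge2\int_DAX\cdot j-\int_DAX\cdot X-C\,{\rm Err}.
\]

In Assertion 2 there are $O(1/\delta)$ cells near $\p D$, so ${\rm Err}\le C'\delta$.

For Assertion 1 take $X=\n\theta_z$. Then $|X|\le C|x-z|^{-1}$ and $|\n X|\le C|x-z|^{-2}$, whence ${\rm Err}\le C\delta/r$. The change of variables $x\mapsto T(x-z)$ shows that $\int_DAX\cdot j=\int_DAX\cdot X=2\pi\kappa\ln(R/r)$ for every current $j$ of degree $1$. This gives \eqref{ringhom}.\qed

\subsection{Proof of Lemma \ref{Lglue}}

\emph{Case 1.} Let $w'$ be a minimizer for $\muD(D)$, and write $w=w'e^{i\psi}$. After multiplying $w'$ by a constant, we may assume that $\psi$ has mean zero. By Pythagoras' theorem, the currents of $w$ and $w'$ are within $C\sqrt\tau$ in $L^2$ of the minimal current for $\mu(D)$. Hence $\|\n\psi\|_{L^2}\le C\sqrt\tau$. Take $\tilde w=w'e^{i\zeta\psi}$, where $\zeta$ is $1$ on the chosen component and $0$ on the other, and $|\n\zeta|\le C/r$. Poincar\'e's inequality and the bound $\mu(D)\le C$ give the result.

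\smallskip\noindent\emph{Case 2.} One of the $N$ dyadic subrings carries energy at most $\pi\kappa\ln2+\tau$. By \eqref{ringhom}, the argument of Case 1 applies there, with $C\tau$ in place of $\tau$. Keep $w$ between this subring and the chosen component. In the remaining ring use a minimizer for $\muD$. By \eqref{ringhom}, its energy exceeds that of $w$ by at most $C\delta/r$.\qed

\section{Proof of Lemma \ref{Lspecial}}\label{AA}

Suppose that $V_k$ takes values in $[b,1]$ and solves $-\Delta V_k=\e^{-2}V_k(a_k^2-V_k^2)$, for $k=1,2$. Then $\varphi=V_1/V_2$ satisfies
\begin{equation}\label{quot}
-\Div(V_2^2\n\varphi)=\e^{-2}V_1V_2\big(a_1^2-a_2^2+V_2^2(1-\varphi^2)\big).
\end{equation}
Take $V_1=U$ and $V_2=V$. Then $a_1\ge a_2$ in $\Om$ and $\varphi\ge1$ on $\p\Om$. Testing \eqref{quot} with $(1-\varphi)_+$ gives $\varphi\ge1$, that is, $\sigma\le\alpha$.

Next suppose that $a_1=a_2$ in $B(x,r)$. There $\psi=\varphi-1$ solves $-\Div(V_2^2\n\psi)+\e^{-2}k\psi=0$, with $k\ge b^4$. Caccioppoli's inequality gives $\int_{B(x,r/2)}\psi^2\le C\e^2$. Since $|\psi|$ is a subsolution, the local maximum principle gives $|\psi(x)|\le C\e/r$. We apply this to $(U,V)$, noting that $a=p(\cdot/\delta)$ at distance more than $2\delta$ from $\p\Om$. We also apply it to $V$ and the constant solutions $b$ and $1$. This proves both pointwise estimates.

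Integrating the equation of $V$ over a cell gives
\[
\int_{\delta Y}V(1-\sigma)=\int_{\delta Y}V\big(1-p(x/\delta)^2\big)\le L^2 .
\]
Comparing the energy of $V$ with that of the constant $1$ gives $\e^2\int_{\delta Y}|\n V|^2\le L^2$. Finally, $A_\e$ lies between the harmonic mean of $\sigma$ and $1$. This proves \eqref{cell}.\qed

\section{Proof of Proposition \ref{Pincl}}\label{AD}

\emph{Assertion 1.} Let $M=r/L\ge1$. If $M\ge\lambda^{-2}$, then $\delta/r\le M^{-1/2}$ and \eqref{ringhom} applies.

Otherwise $r<r_1:=M^{1/2}\delta$. On the part of the ring beyond $r_1$, if any, \eqref{ringhom} gives an error $CM^{-1/2}$. On the remaining part $D'$, let $X=\n\theta_z$. We test with $e^{i\theta_z}$ for the upper bound, and we use $\sigma|j|^2\ge2j\cdot A_\e X-\sigma^{-1}|A_\e X|^2$ for the lower bound. In both cases, by \eqref{cell}, the error is at most
\[
C\int_{D'}\frac{(1-\sigma)+|A_\e-{\rm Id}|}{|x-z|^2}\,dx\le C\Big(\frac1{M^2}+\lambda^2(1+\ln M)+\lambda^2|\ln\lambda|\Big).
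\]
The three terms come from the cells near $z$, from the other cells, and from $A_\e-{\rm Id}$. Each is at most $CM^{-1/2}$, because $\lambda^2<1/M$.

\smallskip\noindent\emph{Assertion 2.} We now use the weight $\sigma_{\lambda_0}$, and constants may depend on $\lambda_0$ and $y$. Small circular rings around $y$ have constant weight $b^2$. For large $R$, the rings $\El(0;R,R')$ satisfy \eqref{ringhom} with error $C/R$; if $\lambda_0=0$ the error is zero.

Let $H(r,R)$ be the expression in braces in \eqref{defWm}. Superadditivity gives $H(r',R')\ge H(r,R)-C/R$ for $r'<r$ and $R'>R$. Joining minimizers for $\muD$ to a fixed map shows that $H$ is bounded above. So $H$ has a finite limit.

Let $w$ be minimal for $H(r,R)$. Its total energy in the two end rings, $\{r<|x-y|<2r\}$ and $\El(0;R/2,R)$, is at most
\[
H(r,R)-H(2r,R/2)+\pi(b^2+\kappa)\ln2=\pi(b^2+\kappa)\ln2+o(1).
\]
So Lemma \ref{Lglue}.1 applies in both rings, with $\tau\to0$. It imposes the two boundary conditions at cost $o(1)$.

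\smallskip\noindent\emph{Assertion 3.} Let $R_1=R^{1/2}$ and $D=B(0,R)\setminus\overline{\El(0,R_1)}$. Since $D$ does not depend on $y$, it suffices to show that
\[
\mu\big(B(0,R)\setminus\overline{B(y,r)}\big)=\mu\big(\El(0,R_1)\setminus\overline{B(y,r)}\big)+\mu(D)+o(1).
\]
The lower bound is superadditivity. For the upper bound, note that $\mu(D)\le\pi\kappa\ln(R/R_1)+C$. Apply Lemma \ref{Lglue}.2 to a minimizer for $\mu(D)$, in the largest ring $\El(0;R_1,2^NR_1)$ contained in $D$. (If $\lambda_0=0$, use the lemma with the constant weight $1$.) At cost $o(1)$, the map becomes ${\rm Cst}\,e^{i\theta_0}$ on $\p\El(0,R_1)$. We then extend it inside by Assertion 2.\qed

\end{document}
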